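# The exponential law for test functions from one Fubini identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegl, Michor and Rainer proved the bornological isomorphism $\mathcal A(U_1\times U_2,F)\cong\mathcal A(U_1,\mathcal A(U_2,F))$ for twelve classes $\mathcal A$ of test functions. We give a short proof that treats all twelve together. We replace each topology by one given by weighted $L^p$ seminorms, with the norm taken jointly over the point and the index of the derivative. This leaves the bounded sets unchanged, and the exponential law becomes Fubini's theorem.

## 1. The theorem and its history

All spaces are real, Hausdorff and locally convex, and $F'$ is the continuous dual of $F$. A *disc* is a closed, bounded, absolutely convex set $B\subseteq E$. Its span $E_B$ is normed by the gauge $\|\cdot\|_B$. The space $E$ is *convenient* if every $E_B$ is complete, or equivalently if every Mackey–Cauchy sequence converges. A set $U\subseteq E$ is *$c^\infty$-open* if each $U_B=U\cap E_B$ is open in $E_B$. Smoothness is meant in the sense of [KM].

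As in [KMR, Theorem 5.1], let $M$ and $L$ be weakly log-convex weight sequences of moderate growth. Put $m_n=n!M_n$ and $l_n=n!L_n$. We use only the following consequence of these hypotheses: for some $H\ge1$,

$$1\le m_jm_k\le m_{j+k}\le H^{j+k}m_jm_k,\qquad 1\le l_{j+k}\le H^{j+k}l_jl_k. \tag{1}$$

### The twelve classes

A class is determined by one of four *families* $\mathcal B,\mathcal S,\mathcal D,\mathcal W$ and one of three *types*. Each type has a growth condition on sequences $c_n\in[0,\infty]$ and a set $R$ of nonnegative sequences.

| Type | Growth condition | $r\in R$ means that $\sum r_nz^n$ is |
|---|---|---|
| smooth | all $c_n<\infty$ | a polynomial |
| Beurling | $\sup_n c_n\rho^{-n}<\infty$ for all $\rho>0$ | convergent near $0$ |
| Roumieu | $\sup_n c_n\rho^{-n}<\infty$ for some $\rho>0$ | entire |

In the smooth type we set $m_n=l_n=1$. We fix the type and omit it from the notation.

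For a real $C^\infty$ function $u$ on an open subset $U$ of a Banach space $E$, put

$$q_n(u)=\begin{cases}
\sup_x\|d^nu(x)\|/m_n &\text{for }\mathcal B,\\[2pt]
\max_{j+k=n}\sup_x(1+\|x\|)^k\|d^ju(x)\|/(l_km_j)&\text{for }\mathcal S\quad(U=E),\\[2pt]
\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^p}/m_n&\text{for }\mathcal W\quad(U=\mathbb R^d,\ 1\le p<\infty).
\end{cases}$$

The scalar space $\mathcal A(U)$ consists of those $u$ for which $(q_n(u))$ satisfies the growth condition. Its topology is given by the $q_n$ in the smooth type, and by the norms $|u|_\rho=\sup_nq_n(u)\rho^{-n}$ in the Beurling type. In the Roumieu type it is the inductive limit of the normed spaces $\{|u|_\rho<\infty\}$.

For a convenient space $F$, the vector-valued spaces of [KMR] are as follows.

* **Families $\mathcal B,\mathcal S$.** The space $\mathcal A(U,F)$ consists of the smooth $f$ with $\lambda\circ f|_{U_B}\in\mathcal A(U_B)$ for all $\lambda\in F'$ and all discs $B$. It has the initial topology for these maps.
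* **Family $\mathcal D$.** The space $\mathcal D(\mathbb R^d,F)$ is the inductive limit, over compact $K$, of the subspaces of $\mathcal B(\mathbb R^d,F)$ of maps vanishing off $K$. In the smooth type these steps carry the finer topology of uniform convergence of each derivative, which has the same bounded sets.
* **Family $\mathcal W$.** The set $\mathcal W(\mathbb R^d,F)$ consists of the smooth $f$ such that $\max_{|\alpha|=n}\|s\circ\partial^\alpha f\|_{L^p}/m_n$ satisfies the growth condition for each continuous seminorm $s$ on $F$. The space $\mathcal W(\mathbb R^d,\mathbb R^e)=\mathcal W(\mathbb R^d)^e$ has the product topology. The iterated space is topologized by the seminorms

$$g\mapsto\sup_{\alpha,\beta}\frac{r_{|\alpha|}r_{|\beta|}}{m_{|\alpha|}m_{|\beta|}}\big\|\partial^\beta[\partial^\alpha g(x)](y)\big\|_{L^p(dx\,dy)},\qquad r\in R. \tag{2}$$

In the notation of [KMR], these are the classes $\mathcal B,\mathcal S,\mathcal D,W^{\infty,p}$ and $\mathcal B^{[M]},\mathcal S^{[M]}_{[L]},\mathcal D^{[M]},W^{[M],p}$. Write $f^\vee(x)(y)=f(x,y)$.

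**Theorem 1** ([KMR, Theorems 5.1, 5.2, 5.5, 6.8, 6.10]). *Let $E_1,E_2,F$ be convenient and let $U_i\subseteq E_i$ be $c^\infty$-open. For the families $\mathcal S,\mathcal D,\mathcal W$ let $U_i=E_i$. For $\mathcal D,\mathcal W$ let $E_1,E_2,F$ be finite dimensional. Then, for each of the twelve classes, $f\mapsto f^\vee$ is a bornological isomorphism*

$$\mathcal A(U_1\times U_2,F)\cong\mathcal A(U_1,\mathcal A(U_2,F)).$$

*For $W^{\infty,p}$ and $W^{(M),p}$ it is a topological isomorphism.*

### Previous work

The only proof of the full theorem that I know is the one in [KMR]. It checks both inclusions type by type, once for sup norms and again for $L^p$ norms. It relies on:

* compact regularity of the Roumieu spaces, obtained in [KMR2] from criteria of Retakh and Neus;
* a Baire category argument on dual spaces;
* a uniform boundedness principle derived from the closed graph theorem for webbed spaces;
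* the $C^\infty$ exponential law;
* regularity of strict inductive limits, and the Silva property of $\mathcal D^{\{M\}}$;
* a trace lemma, the Sobolev embedding theorem and the open mapping theorem.

Nikitin [N] proved an exponential law for weighted sup norms on finite-dimensional domains, using density of compactly supported functions. It covers the Schwartz class on $\mathbb R^d$, but not $\mathcal B$, the $L^p$ classes or the ultradifferentiable classes. The exponential laws in [KMR3] and [S] concern local classes.

### What is new

We prove one topological exponential law (Theorem 4), by an argument that does not distinguish the three types. Theorem 1 follows by comparing bounded sets (Proposition 5). None of the tools listed above is invoked. The trace and embedding estimates are replaced by the elementary inequality (5).

We also repair one step of [KMR]. The reduction to product discs is justified there by inclusion of discs, which does not suffice for the family $\mathcal S$. See Lemma 3(c) and Section 5.

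Several ingredients are known. Lemma 2(a) is a form of a lemma of Komatsu [K, Lemma 3.4], and is an auxiliary tool in [KMR, 4.1]. Projective descriptions of Roumieu *topologies* are harder (see [DV]), and we need only the bounded sets. Iterating weighted suprema is standard (see [N]). Encoding compact support by arbitrarily growing weights goes back to Schwartz's seminorms on $\mathcal D$. The Taylor remainder argument in Theorem 4 is adapted from [KMR, KMR3].

### Background used

We use Mackey's theorem that weakly bounded sets are bounded, and two basic facts of convenient calculus [KM, §§1–3].

**(C1)** Convenience of a space, smoothness of a map, and its directional derivatives depend only on the bounded sets. Directional derivatives of smooth maps are smooth and linear in the direction. They commute with each other and with continuous linear maps.

**(C2)** A map $f:U\to F$ into a convenient space is smooth if and only if $\lambda\circ f|_{U_B}$ is $C^\infty$ for all $\lambda\in F'$ and all discs $B$.

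We also use a fact of ordinary calculus.

**(C3)** Let $u$ be a real function on an open subset of a finite product of Banach spaces. Suppose that all iterated directional derivatives along vectors in the unit balls of the factors exist, and that those of each order are uniformly bounded. Then $u$ is $C^\infty$.

Indeed, these derivatives are continuous by the mean value theorem, so $u$ is $C^\infty$ on finite-dimensional affine subspaces. Hence $d^nu(x)$ is multilinear, with norm bounded uniformly in $x$. Taylor's formula gives $\|d^nu(x+h)-d^nu(x)-d^{n+1}u(x)h\|=O(\|h\|^2)$.

Integral formulas for $F$-valued maps are read after applying $\lambda\in F'$. By Hahn–Banach they give the usual estimates in every continuous seminorm.

## 2. Weights

The set $R$ is closed under sums, Cauchy products and $(r_n)\mapsto(C^nr_n)$. We use the convention $0\cdot\infty=0$.

**Lemma 2.**

(a) *A sequence $(c_n)$ satisfies the growth condition if and only if $\sup_nr_nc_n<\infty$ for all $r\in R$.*

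(b) *For each $r\in R$ there is $r'\in R$ with $r_jr_k\le r'_{j+k}$ and $r_{j+k}\le r'_jr'_k$ for all $j,k$.*

*Proof.* (a) Only "if" in the Roumieu type is not immediate. All $c_n$ are finite. If $c_n^{1/n}\to\infty$ along a subsequence, put $r_n=c_n^{-1/2}$ on that subsequence and $r_n=0$ elsewhere. Then $r\in R$, but $r_nc_n$ is unbounded.

(b) Since $R$ is closed under sums, we may treat the two inequalities separately. For the first, take the Cauchy square of $r$. For the second, take $r'_n=C^{n+1}$ with $C$ large in the Beurling type, and $r'_n=\sup_{i\ge n}\sqrt{r_i}$ otherwise. ∎

To each family we attach a set $\Omega$ of nondecreasing functions $[0,\infty)\to[1,\infty)$:

* for $\mathcal B$ and $\mathcal W$, only the constant $1$;
* for $\mathcal S$, the functions $\omega_r(t)=\sup_kr_k(1+t)^k/l_k$ with $r\in R$ and $r_0\ge1$;
* for $\mathcal D$, all such functions.

The $\omega_r$ are finite, except possibly in the Beurling type when $l_k^{1/k}\not\to\infty$. In that case $|u(x)|\le|u|_\rho\inf_k\rho^kl_k=0$ for small $\rho$. The class is then zero and Theorem 1 is trivial, so we discard this case.

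Each $\Omega$ is directed upwards. For $\omega\in\Omega$ and $C\ge1$, both $\omega^2$ and $\omega(C\,\cdot)$ are dominated by members of $\Omega$. For $\omega=\omega_r$, use the sequences $(H^nr'_n)$ and $(C^nr_n)$, respectively.

A **weight** is a function

$$w(t,n)=\omega(t)\,r_n/m_n,\qquad \omega\in\Omega,\ r\in R.$$

The weights are directed upwards, and for every $n$ some weight satisfies $w(\cdot,j)\ge1$ for all $j\le n$. For each weight $w$ there is a weight $w'$ such that, with $t=\max(t_1,t_2)$,

$$w(t_1,j)\,w(t_2,k)\le w'(t,j+k),\qquad 2^{j+k}w(t,j+k)\le w'(t_1,j)\,w'(t_2,k). \tag{3}$$

Indeed, $\omega(t)\le\omega(t_1)\omega(t_2)\le\omega(t)^2$. So by (1) and Lemma 2(b) we may take $w'(t,n)=\omega'(t)(2H)^nr'_n/m_n$, where $\omega'\in\Omega$ dominates $\omega^2$.

## 3. The weighted exponential law

Put $p=\infty$ for the families $\mathcal B,\mathcal S,\mathcal D$. We take norms of functions of a pair $(x,\alpha)$, where $x$ is a point and $\alpha$ is an *index*.

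* If $p=\infty$, fix a disc $B$. Then $x\in U_B$, and an index is a finite list $\alpha=(v_1,\dots,v_n)$ in $B$, with $|\alpha|=n\ge0$ and $\partial^\alpha=\partial_{v_1}\cdots\partial_{v_n}$. The norm $\|\cdot\|_p$ is the supremum.
* If $p<\infty$, then $x\in\mathbb R^d$ and $\alpha\in\mathbb N^d$. The norm $\|\cdot\|_p$ is the $L^p$ norm for Lebesgue measure times counting measure. Here $B=[-1,1]^d$ is fixed and plays no role.

For a smooth map $f:U\to F$, a weight $w$ and a continuous seminorm $s$ on $F$, define

$$\|f\|_{w,B,s}=\Big\|\,w(\|x\|_B,|\alpha|)\;s(\partial^\alpha f(x))\,\Big\|_p. \tag{4}$$

Let $P(U,F)$ be the space of smooth maps for which all these seminorms are finite, with the topology they generate. In this section $F$ is any convenient space, for all four families.

For smooth $u:\mathbb R^d\to F$ we have

$$s(u(x))\le\sum_{\varepsilon\in\{0,1\}^d}\|s\circ\partial^\varepsilon u\|_{L^p}. \tag{5}$$

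To see this, apply $\varphi(0)=\int_0^1\big(\varphi(t)-(1-t)\varphi'(t)\big)\,dt$ in each variable, and then Hölder's inequality on $x+[0,1]^d$.

**Lemma 3.**

(a) *The seminorms $f\mapsto\sup\{s(\partial^\alpha f(x)):x\in U_B,\ |\alpha|=n\}$ are continuous on $P(U,F)$.*

(b) *The space $P(U,F)$ is convenient.*

(c) *Using only product discs $B_1\times B_2$ in (4) gives the same space $P(U_1\times U_2,F)$, with the same topology.*

*Proof.* (a) Choose a weight that is at least $1$ up to a sufficiently high order. If $p<\infty$, also apply (5) to $\partial^\alpha f$.

(b) Let $(f_j)$ be a Mackey–Cauchy sequence. By (a), each $(f_j(x))$ is Mackey–Cauchy and so has a limit $f(x)$. Also by (a), $\lambda\circ f_j$ converges uniformly with every derivative on each $U_B$. Thus $f$ is smooth by (C2), and $\partial^\alpha f_j(x)\to\partial^\alpha f(x)$ weakly. Since $s$ is weakly lower semicontinuous, Fatou's lemma gives

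$$\|f-f_j\|_{w,B,s}\le\liminf_i\|f_i-f_j\|_{w,B,s}.$$

Hence $f\in P(U,F)$ and $f_j\to f$.

(c) Every disc $B$ lies in a product disc $B'$. If $\Omega=\{1\}$, then $\|f\|_{w,B,s}\le\|f\|_{w,B',s}$. If all discs in $E_1$ and $E_2$ are finite dimensional, then $\|\cdot\|_B\le C\|\cdot\|_{B'}$ on the span of $B$. So the same inequality holds with a larger weight on the right.

There remains the family $\mathcal S$ when, say, $E=E_1$ contains an infinite-dimensional disc $D$. We show that a smooth $f$ with finite seminorms for all product discs is zero. Both spaces are then $\{0\}$.

Fix $(x,y)$ and enlarge $D$ to contain $x$. In $E_D$, let $K$ be the closed absolutely convex hull of $x$ and a linearly independent null sequence. Then $K$ is compact in $E_D$, so it is a disc in $E$. By Riesz's theorem it is not compact in $E_K$. The two norms on $E_K$ are therefore inequivalent, and there are $h_j\in E_K$ with $\|h_j\|_D\to0$ and $\|h_j\|_K\to\infty$. Use a weight with $w(t,0)\ge1+t$ and a disc $K\times B_2$ with $y\in B_2$. For each $\lambda\in F'$ we get

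$$|\lambda f(x,y)|=\lim_j|\lambda f(x+h_j,y)|\le\lim_j\frac{C}{1+\|x+h_j\|_K}=0.\qquad∎$$

**Theorem 4.** *The map $f\mapsto f^\vee$ is a topological isomorphism*

$$P(U_1\times U_2,F)\cong P(U_1,P(U_2,F)).$$

*Proof.* Put $G=P(U_2,F)$. Given $B_1,B_2,s$, abbreviate $\|f\|_w=\|f\|_{w,B_1\times B_2,s}$ and $\sigma_w=\|\cdot\|_{w,B_2,s}$.

By Lemma 3(c), the seminorms $\|f\|_w$ define the left side. Every continuous seminorm on $G$ is dominated by a finite sum of seminorms $\sigma_w$, and the weights are directed. So the seminorms $\|g\|_{w,B_1,\sigma_w}$ define the right side.

For smooth $f:U_1\times U_2\to F$, put

$$N_w(f)=\Big\|\,w(\|x\|_{B_1},|\alpha|)\;w(\|y\|_{B_2},|\beta|)\;s\big(\partial_x^\alpha\partial_y^\beta f(x,y)\big)\Big\|_p,$$

with the norm taken over $(x,\alpha,y,\beta)$.

*Step 1: comparison of seminorms.* A pair $(\alpha,\beta)$ is an index on the product. If $p<\infty$, every index has this form. If $p=\infty$, a derivative along $n$ vectors of $B_1\times B_2$ is a sum of $2^n$ derivatives of this form. The gauge of $B_1\times B_2$ is the maximum of the two gauges, so (3) gives

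$$N_w(f)\le\|f\|_{w'},\qquad\|f\|_w\le N_{w'}(f). \tag{6}$$

Suppose that $f^\vee$ is also smooth as a map into $G$. Evaluation at $y$ is continuous on $G$, so $\partial^\alpha f^\vee(x)=\partial_x^\alpha f(x,\cdot)$. Fubini's theorem, or iteration of suprema if $p=\infty$, gives

$$\boxed{\ \|f^\vee\|_{w,B_1,\sigma_w}=N_w(f).\ } \tag{7}$$

By (6) and (7), it remains only to show that smoothness passes in both directions.

*Step 2: if $g\in P(U_1,G)$, then $(x,y)\mapsto g(x)(y)$ is smooth.* Fix $\lambda\in F'$ and consider the functions

$$(x,y)\mapsto\lambda\big(\partial^\beta[\partial^\alpha g(x)](y)\big)\quad\text{on }(U_1)_{B_1}\times(U_2)_{B_2}.$$

For fixed $|\alpha|$ and $|\beta|$ they are uniformly bounded, by Lemma 3(a) applied twice. A directional derivative in $y$ adds that direction to $\beta$. A directional derivative in $x$ adds it to $\alpha$, because $\varphi\mapsto\lambda(\partial^\beta\varphi(y))$ belongs to $G'$. Now apply (C3) and (C2).

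*Step 3: if $f\in P(U_1\times U_2,F)$, then $f^\vee$ is a smooth map into $G$.* Put $f_\alpha(x)=\partial_x^\alpha f(x,\cdot)$. Let $d=\dim E_1$ if $p<\infty$, and $d=0$ otherwise. Given $n$, enlarge $w$ so that $w(\cdot,j)\ge1$ for $j\le n+d$. Then

$$\sigma_w(f_\alpha(x))\le2^dN_w(f)\qquad\text{for }x\in(U_1)_{B_1},\ |\alpha|\le n. \tag{8}$$

For $p=\infty$ this is immediate. For $p<\infty$, apply (5) to $\partial_x^\alpha\partial_y^\beta f(\cdot,y)$, multiply by the weight of order $|\beta|$, and take the norm over $(y,\beta)$. In particular, $f_\alpha(x)\in G$.

Let $v$ be an index of length one. For small $t\ne0$, Taylor's formula gives

$$\frac{f_\alpha(x+tv)-f_\alpha(x)}t-f_{\alpha,v}(x)=t\int_0^1(1-\theta)\,f_{\alpha,v,v}(x+\theta tv)\,d\theta.$$

This holds pointwise in $y$, and likewise for every $y$-derivative. By Minkowski's integral inequality and (8), each $\sigma_w$ of the left side is $O(|t|)$. Thus $\partial_vf_\alpha=f_{\alpha,v}$ in $G$.

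So the iterated directional derivatives of $f^\vee$ are the $f_\alpha$, and those of each order are bounded by (8). By (C3), (C2) and Lemma 3(b), $f^\vee$ is smooth. ∎

## 4. Proof of Theorem 1

Write $X\doteq Y$ if two spaces have the same elements and the same bounded sets. For numbers $a_\alpha\ge0$ indexed by $\mathbb N^d$, the identity $\sum_\alpha2^{-|\alpha|}=2^d$ gives

$$\sup_\alpha a_\alpha\le\|(a_\alpha)\|_{\ell^p}\le2^d\sup_\alpha2^{|\alpha|}a_\alpha. \tag{9}$$

If $p=\infty$, a set $\mathcal F$ of smooth maps is a bounded subset of $P(U,F)$ exactly when, for all $w$ and $B$, the set

$$\big\{w(\|x\|_B,|\alpha|)\,\partial^\alpha f(x):f\in\mathcal F,\ x\in U_B,\ \alpha\text{ an index}\big\} \tag{10}$$

is bounded in $F$. Consequently, for $p=\infty$,

$$F\doteq\tilde F\quad\Longrightarrow\quad P(U,F)\doteq P(U,\tilde F). \tag{11}$$

**Proposition 5.** *Let $F$ be convenient. For the family $\mathcal D$ assume that $F$ has a continuous norm, and for $\mathcal W$ that $F$ is finite dimensional. Then $\mathcal A(U,F)\doteq P(U,F)$. In particular, $\mathcal A(U,F)$ is convenient.*

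*Proof.* We show that a set of smooth maps is a bounded subset of one space if and only if it is a bounded subset of the other. Taking singletons gives equality of elements.

*Scalar functions.* Consider the families $\mathcal B,\mathcal S,\mathcal W$ on an open subset of a Banach space, with $B$ its unit ball. The seminorms (4) and the seminorms $\sup_nr_nq_n(u)$, $r\in R$, dominate each other on all smooth functions. For $\mathcal B$ they coincide, for $\mathcal S$ this is Lemma 2(b), and for $\mathcal W$ it is (9).

In the smooth and Beurling types, these seminorms define $\mathcal A(U)$ and its topology. In the Roumieu type, each is bounded on every ball $\{|u|_\rho\le1\}$, and so is continuous on the inductive limit. Conversely, suppose they are all bounded on a set $\mathcal F$. Lemma 2(a), applied to $c_n=\sup_{u\in\mathcal F}q_n(u)$, shows that $\mathcal F$ is bounded for a single norm $|\cdot|_\rho$. It is therefore a bounded subset of $\mathcal A(U)$.

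Taking components, this settles the family $\mathcal W$.

*Families $\mathcal B,\mathcal S$.* By Mackey's theorem, the sets (10) are bounded if and only if their images under all $\lambda\in F'$ are bounded. By the scalar case, this says that each $\lambda\circ\mathcal F|_{U_B}$ is a bounded subset of $\mathcal A(U_B)$. That is the condition for $\mathcal F$ to be a bounded subset of $\mathcal A(U,F)$.

*Family $\mathcal D$.* A bounded subset of $\mathcal B(\mathbb R^d,F)$ whose members vanish off one compact set is bounded in a step of $\mathcal D(\mathbb R^d,F)$. By the previous case it is also bounded in $P(\mathbb R^d,F)$, since each $\omega$ is locally bounded.

Conversely, let $\mathcal F$ be bounded in either space. Then it is bounded in $\mathcal B(\mathbb R^d,F)$, and we need only find a common compact support. If there is none, choose $f_j\in\mathcal F$ and $x_j$ with $|x_j|\to\infty$ and $f_j(x_j)\ne0$.

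Choose $\lambda_j\in F'$ with $\lambda_j(f_j(x_j))=j$. The seminorm $\sup_j|\lambda_j(f(x_j))|$ is a finite maximum on each step, so it is continuous on $\mathcal D(\mathbb R^d,F)$. Next choose a continuous norm $s$ on $F$, and $\omega\in\Omega$ with $\omega(|x_j|)\,s(f_j(x_j))\ge j$. The seminorm $\sup_x\omega(|x|)\,s(f(x))$ is continuous on $P(\mathbb R^d,F)$. Both seminorms are unbounded on $\mathcal F$, a contradiction. ∎

**Proof of Theorem 1.** Put $G=P(U_2,F)$ and $\mathcal G=\mathcal A(U_2,F)$. By Proposition 5, $G\doteq\mathcal G$.

*The case $p=\infty$.* Proposition 5, Theorem 4, (11) and Proposition 5 again give

$$\mathcal A(U_1\times U_2,F)\doteq P(U_1\times U_2,F)\cong P(U_1,G)\doteq P(U_1,\mathcal G)\doteq\mathcal A(U_1,\mathcal G).$$

For the family $\mathcal D$, the last step uses that the sup norm is continuous on $\mathcal G$.

*The case $p<\infty$.* The first two links of this chain still hold. By (7) and (9), the seminorms (2) generate the topology of $P(U_1,G)$. By Lemma 2(a) and (9), $\mathcal A(U_1,\mathcal G)=P(U_1,\mathcal G)$ as sets. So it suffices to show that $P(U_1,\mathcal G)$ and $P(U_1,G)$ have the same elements.

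In the smooth and Beurling types, the proof of Proposition 5 shows that $\mathcal G=G$ topologically and that the first link is topological. This proves the theorem in these types, including its last assertion.

In the Roumieu type, the identity $\mathcal G\to G$ is continuous, which gives one inclusion. For the other, take an element $f^\vee\in P(U_1,G)$. By (C1) it is smooth into $\mathcal G$, with the same derivatives. We have $|f|_\rho<\infty$ for some $\rho$. By (1) and (9),

$$N_w(f)<\infty\qquad\text{for }w(t,n)=(2H\rho)^{-n}/m_n.$$

This $w$ is not one of our weights, but Fubini's identity (7) holds for it unchanged. Every continuous seminorm $\tau$ on $\mathcal G$ satisfies $\tau\le C|\cdot|_{2H\rho}\le C\sigma_w$ for some $C>0$. Hence

$$\|f^\vee\|_{w,B_1,\tau}\le C\,N_w(f)<\infty.$$

This is the Roumieu growth condition for $f^\vee$ and $\tau$. So $f^\vee\in\mathcal A(U_1,\mathcal G)$. ∎

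## 5. Banach domains

For a Banach space $E$, [KMR, 3.1] also defines the classes directly from the norm, and [KMR, 3.2] states that the two definitions agree. For the family $\mathcal S$ this can fail in infinite dimensions, because shrinking a disc increases $(1+\|x\|_B)^k$. The argument of Lemma 3(c) shows that the definition using all discs gives $\{0\}$ on every infinite-dimensional Banach space. The norm definition of the Schwartz class, by contrast, admits $e^{-\|x\|^2}$ on a Hilbert space.

Our proof gives the exponential law under the norm definition too. Allow only the unit ball as the disc $B$, and give products the maximum norm. Fact (C2) remains true, since the unit ball absorbs every disc. Lemma 3(c) is then unnecessary, and the rest of the proof is unchanged.

The scalar part of Proposition 5 applies verbatim to Banach-valued maps with operator norms. So in the smooth and Beurling types, $P(U,F)$ is the usual Fréchet space when $F$ is Banach. Theorem 4 therefore also gives the topological isomorphisms of [KMR, Remark 5.3].
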